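\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Qu}{\mathrm{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\begin{document}
\title{Quiver varieties, Reineke's crystals and the marriage theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kus and Schumann which identifies
Saito's crystal of irreducible components of Nakajima quiver varieties with
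Reineke's crystal of quiver representations. The corresponding theorem of
Schumann for $B(\infty)$ is proved along the way. Both are read off from a
single matrix with independent entries and prescribed zeros, by means of
Hall's marriage theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a simply-laced simple Lie algebra and $\Qu$ an
orientation of its Dynkin diagram. Kashiwara and Saito \cite{KS} built a model
$B^g(\infty)$ of the crystal $B(\infty)$ from the irreducible components of
Lusztig's quiver varieties, and Saito \cite{Sai} built a model $B^g(\lambda)$
of the highest weight crystal $B(\lambda)$ from those of Nakajima's Lagrangian
varieties. For suitable orientations Reineke \cite{Re} found models
$B^h(\infty)$ and $B^h(\lambda)$ whose elements are isomorphism classes of
representations of $\Qu$. His operators are computed by maximizing a linear
function over antichains in the Auslander-Reiten quiver.

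A representation $M$ determines a component $X_M$ of Lusztig's variety, the
closure of the conormal bundle of its orbit. Schumann
\cite[Theorem 3.26]{Sch} proved that $X_M\mapsto M$ is an isomorphism
$B^g(\infty)\to B^h(\infty)$. Her proof develops a combinatorial method for
the head of a generic module and constructs a class of sufficiently generic
points on which the operators can be followed. As she remarks, one can also
combine Reineke's Hall algebra computation with the identification of Lusztig
data obtained by Baumann and Kamnitzer \cite{BK} through reflection functors.
Starting from Schumann's theorem, Kus and Schumann \cite{KuS} obtained the
isomorphism $B^g(\lambda)\to B^h(\lambda)$ in types $A$ and $D$.

The purpose of this note is to prove all of these comparisons directly
(Theorem~\ref{main}). A conormal vector at $M$ is a linear form $\theta$ on
$\Ext^1(M,M)$, so it gives a pairing
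$$\Hom(M,S(i))\times\Ext^1(S(i),M)\to\CC,\qquad (p,\xi)\mapsto\theta(\xi p).$$
The left kernel computes $\varepsilon_i$, and the right kernel consists of the
extensions that compute $\tilde f_i$. The matrix of the pairing has
independent entries apart from prescribed zeros, and the marriage theorem for
this matrix is Reineke's formula for $\varepsilon_i$. The same formula,
applied to the matrix with one more row, yields his rule for $\tilde f_i$.
Thus no generic point has to be constructed, and Hall algebras, Lusztig data
and reflection functors do not occur. Besides the constructions of the
geometric crystals we use only the standard facts listed in
Section~\ref{background}. No result of \cite{Re,Sch,KuS,BK} is assumed.

Several ideas are taken from earlier work. Working in the conormal fibre for
one fixed orientation is the approach of \cite{Sch}, and our pairing is a dual
form of Ringel's description \cite{Ri} of modules over the preprojective
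algebra, which is used there. The two lemmas of Section~\ref{homological} are
due to Reineke; we include short proofs. The reduction of stability to
$\varepsilon_i$ by duality follows \cite{KuS}. The relation between generic
rank and matchings is classical (see \cite{Ed}), and matching conditions for
generic conormal vectors appear in type $A$ in the work of Lapid and
M\'inguez \cite{LM}.

Section~\ref{background} fixes notation. The geometric and the homological
crystals are described in Sections~\ref{geometric} and~\ref{homological}, and
they are compared in Section~\ref{comparison}.

\section{Background and Notation}\label{background}

\subsection{}\label{facts}
Let $\Qu$ be a Dynkin quiver with vertices $I$ and arrows $\Qu_1$, an arrow
$h$ going from $\out(h)$ to $\In(h)$. A module is a finite dimensional complex
representation of $\Qu$, and $\Hom$ and $\Ext^1$ are always taken over
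$\CC\Qu$. We write $S(i)$ for the simple module at $i$, $P(i)$ for its
projective cover, $\tau$ for the Auslander-Reiten translation, and $\mu_B(M)$
for the multiplicity of an indecomposable $B$ in $M$, with $\mu_0(M)=0$.
Pullback and pushout of an extension class $\xi$ are written $\xi p$ and
$u\xi$. The Euler form
$\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$ is additive on short exact
sequences. For indecomposable modules $B,C$ the following facts are standard
(see \cite{ASS}, and \cite[Lemma 4.1]{HR} for (F2)).
\begin{itemize}
\item[(F1)] We have $\End(B)=\CC$, and at most one of $\Hom(B,C)$ and
$\Ext^1(B,C)$ is nonzero. There are finitely many indecomposables, and there
is no cycle of nonzero non-isomorphisms between them.
\item[(F2)] If $\Ext^1(C,B)=0$, every nonzero map $B\to C$ is injective or
surjective.
\item[(F3)] The functor $\tau$ takes the non-projective indecomposables
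bijectively to the non-injective ones. For non-projective $C$ and any module
$N$ we have $\Ext^1(N,\tau C)\cong\Hom(C,N)^*$, naturally in $N$ and $C$.
\end{itemize}
The quiver is \emph{special} if $\dim\Hom(B,S(i))\le1$ for all $i$ and all
indecomposable $B$. It is \emph{cospecial} if the opposite quiver $\Qu^*$ is
special.

\subsection{}\label{marriage}
Fix finite sets of rows and columns and a set of allowed positions. Call a
matrix \emph{admissible} if it vanishes at all other positions. For a set $A$
of rows, let $\Gamma(A)$ be the set of columns that meet some row of $A$ in an
allowed position. A \emph{matching} is a set of allowed positions, no two in
the same row or column. The marriage theorem, in its deficiency form
\cite{Ore}, says that a largest matching misses exactly
$\max_A(|A|-|\Gamma(A)|)$ rows. A nonzero minor of an admissible matrix
contains a matching of its size, and a matching gives an admissible $0$-$1$
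matrix whose rank is its size. Hence
\begin{equation}\label{hall}
\min_{b\text{ admissible}}\dim(\text{left kernel of }b)
=\max_A\,\bigl(|A|-|\Gamma(A)|\bigr).
\end{equation}

\section{Crystals from quiver varieties}\label{geometric}

\subsection{}\label{conormal}
Let $H=\Qu_1\sqcup\overline{\Qu}_1$ be the arrow set of the double quiver,
with $\epsilon=1$ on $\Qu_1$ and $\epsilon=-1$ on $\overline{\Qu}_1$.
Lusztig's variety $\Lambda(v)$ consists of the representations
$T=(x_h)_{h\in H}$ of the double quiver on a fixed graded space of dimension
vector $v$ such that
\begin{equation}\label{relation}
\sum_{h\in H,\ \In(h)=j}\epsilon(h)x_hx_{\bar h}=0\qquad(j\in I).
\end{equation}
We call them $\Pi$-modules. The group $G_v=\prod_jGL_{v_j}$ acts by base
change. For a module $M$ of dimension vector $v$, let $X_M$ be the closure of
the set of $T\in\Lambda(v)$ whose restriction to $\Qu$ is isomorphic to $M$.
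The $X_M$ are the irreducible components of $\Lambda(v)$, one for each
isomorphism class \cite[Proposition 14.2]{Lu}.

Recall that $\Ext^1(L,N)$ is the space of tuples
$z_h:L_{\out(h)}\to N_{\In(h)}$, $h\in\Qu_1$, modulo the tuples
$(a_{\In(h)}x_h-x_ha_{\out(h)})$ with $a_j\in\Hom_\CC(L_j,N_j)$. The $z_h$ are
the off-diagonal blocks of the middle term. Given $M=(x_h)_{h\in\Qu_1}$, maps
$(x_{\bar h})_{h\in\Qu_1}$ satisfy \eqref{relation} precisely when the linear
form
$$\theta(z)=\sum_{h\in\Qu_1}\tr(z_hx_{\bar h})$$
descends to $\Ext^1(M,M)$. So the points of $\Lambda(v)$ restricting to $M$
form the vector space $\Ext^1(M,M)^*$. We write $M_\theta$ for the point given
by $\theta$.

\subsection{}\label{operators}
Fix $i\in I$. For a $\Pi$-module $T$, let $T^0$ be the submodule obtained by
replacing $T_i$ with the sum of the images of the arrows of $H$ ending at $i$,
and put $\varepsilon_i(T)=\dim T/T^0$. For a component $X$, the minimum
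$\varepsilon_i(X)$ of this function is attained on a dense open subset
$X^\circ$.

The crystal $B^g(\infty)$ is the set of all components of all $\Lambda(v)$,
with the following structure \cite[Section 5]{KS}. If $Y$ is a component with
$\varepsilon_i(Y)=0$ and $c\ge0$, there is a component $Y_c$ with
\begin{equation}\label{strings}
Y_c^\circ=\{T:\ \varepsilon_i(T)=c\text{ and }T^0
\text{ is isomorphic to a point of }Y\}.
\end{equation}
Every component is $Y_c$ for a unique pair $(Y,c)$, and one sets
$\tilde f_iY_c=Y_{c+1}$. A component of $\Lambda(v)$ has weight
$-\sum_jv_j\alpha_j$. As in any crystal, the remaining data are determined by
\begin{equation}\label{axioms}
\varphi_i(b)=\varepsilon_i(b)+\wt(b)(h_i),\qquad
\tilde e_ib'=b\iff\tilde f_ib=b'.
\end{equation}

By an \emph{extension of} $T\in\Lambda(v)$ we mean a point
$T'\in\Lambda(v+e_i)$ on the space $T\oplus\CC e$, with $e$ placed at the
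vertex $i$, which has $T$ as a submodule. It is given by vectors
$y_h=x_he\in T_{\In(h)}$, for $h\in H$ with $\out(h)=i$. Write $y=(y^+,y^-)$
according to the sign $\epsilon(h)$. The only condition imposed by
\eqref{relation} is
\begin{equation}\label{extension}
\sigma^+(y^+)=\sigma^-(y^-),\qquad\text{where}\quad
\sigma^\pm(y^\pm)=\sum_{\out(h)=i,\ \epsilon(h)=\pm1}x_{\bar h}y_h\in T_i.
\end{equation}
This linear system has rank $v_i-\varepsilon_i(T)$. Therefore the extensions
form a vector bundle over any subvariety of $\Lambda(v)$ on which
$\varepsilon_i$ is constant. The next lemma is the familiar description of
$\tilde f_i$ by generic extensions.

\begin{lem}
Let $X$ be a component of $\Lambda(v)$, and let $\Omega\subseteq X^\circ$ be
such that $G_v\Omega$ is dense in $X$. If $Z$ is the set of extensions of
points of $\Omega$, then $G_{v+e_i}Z$ is a dense subset of $\tilde f_iX$.
\end{lem}

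\begin{proof}
Let $E$ be the bundle of extensions over $X^\circ$. An extension $T'$ of $T$
has $(T')^0=T^0$. Conversely, a $\Pi$-module $T'$ with $\varepsilon_i(T')>0$
has a submodule of codimension one containing $(T')^0$, of which it is an
extension up to base change. So \eqref{strings} gives
$(\tilde f_iX)^\circ=G_{v+e_i}E$. The part of $E$ lying over the dense set
$G_v\Omega$ is dense in $E$, and it equals $G_vZ$.
\end{proof}

\subsection{}\label{saito}
Let $\lambda$ be a dominant integral weight and $W_i=\CC^{\lambda(h_i)}$. A
pair consisting of $T\in\Lambda(v)$ and linear maps $t_i:T_i\to W_i$ is
\emph{stable} if each $t_i$ is injective on
$$K_i(T)=\bigcap_{h\in H,\ \out(h)=i}\ker x_h.$$
Nakajima's Lagrangian variety is the quotient of the set of stable pairs by
$G_v$. Let $Y_M^\lambda$ be the image in it of the stable pairs with
$T\in X_M$. The nonempty $Y^\lambda_M$ are the irreducible components, and as
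$v$ varies they form Saito's crystal $B^g(\lambda)\cong B(\lambda)$.

The \emph{$\lambda$-restriction} of a crystal to a subset is defined by
keeping $\varepsilon_i$, adding $\lambda$ to the weights and $\lambda(h_i)$ to
$\varphi_i$, and letting $\tilde e_i$ and $\tilde f_i$ give $0$ whenever they
would leave the subset. By \cite[Lemma 4.6.3 and Theorem 4.6.4]{Sai}, the map
$\mathfrak i:Y^\lambda_M\mapsto X_M$ identifies $B^g(\lambda)$ with the
$\lambda$-restriction of $B^g(\infty)$ to $\{X_M:Y^\lambda_M\ne\emptyset\}$.

\section{Crystals from Auslander-Reiten quivers}\label{homological}

\subsection{}\label{order}
Assume that $\Qu$ is special, fix $i\in I$ and put $S=S(i)$. Let $\cP$ be the
set of isomorphism classes of indecomposables $B$ with $\Hom(B,S)\ne0$. For
$B\in\cP$ choose a generator $p_B$ of the line $\Hom(B,S)$. By (F1) we have
$\Ext^1(B,S)=0$ and $\langle B,S\rangle=1$. For $B,B'\in\cP$ write
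$B\preceq B'$ if $\Hom(B,B')\ne0$.

\begin{lem}[{cf.\ \cite[Proposition 4.3]{Re}}]
If $B\preceq B'$, then $p_B$ factors through $p_{B'}$.
\end{lem}

\begin{proof}
Fix $B'$ and suppose that there is a counterexample $B$. By (F1) we may choose
one that has no nonzero map to another counterexample.

Suppose first that there is a non-split sequence $0\to B\to E\to B'\to0$.
Since $\Ext^1(B',S)=0$, the map $p_B$ extends to $E$. Hence $p_B$ factors
through the component $u:B\to E'$ of the inclusion, for some indecomposable
summand $E'\in\cP$ of $E$. The map $u$ is not an isomorphism, because the
sequence does not split. So $\Hom(E',B)=0$ by (F1), and $E'$ maps nontrivially
to $B'$. By the choice of $B$, the map $p_{E'}$ factors through $p_{B'}$. Then
so does $p_B$, a contradiction.

Suppose now that $\Ext^1(B',B)=0$, and take $0\ne g:B\to B'$. As $B$ is a
counterexample, $p_{B'}g=0$. By (F2), $g$ is injective, and its cokernel $C$
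has $\Hom(C,S)\ne0$. The space $\End(C)$ embeds in $\Hom(B',C)$, which is a
quotient of $\End(B')=\CC$. So $C$ is indecomposable and $C\in\cP$. This
contradicts $\langle C,S\rangle=\langle B',S\rangle-\langle B,S\rangle=0$.
\end{proof}

It follows that $\preceq$ is a partial order. Its least element is $P(i)$, the
only projective in $\cP$. By (F3), the indecomposables $N$ with
$\Ext^1(S,N)\ne0$ are the $\tau C$ with $C\in\cP\setminus\{P(i)\}$, and
$\Ext^1(S,\tau C)$ is a line. Choose a generator $\xi_C$. Under (F3), pullback
along $p_B$ is dual to $\Hom(C,B)\to\Hom(C,S)$, and pushout along $\tau g$,
for $g:C\to C'$, is dual to $\Hom(C',S)\to\Hom(C,S)$. So the lemma gives
\begin{align}
\xi_Cp_B\ne0\ &\iff\ C\preceq B,\label{product}\\
C\preceq C'\ &\ \Longrightarrow\ \ \xi_{C'}=u\xi_C
\text{ for some }u:\tau C\to\tau C'.\label{pushout}
\end{align}

\subsection{}\label{reineke}
An \emph{ideal} is a nonempty downward closed subset $J\subseteq\cP$. Put
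$$V_J=\bigoplus_{B\in\max J}B,\qquad
U_J=\bigoplus_{C\in\min(\cP\setminus J)}\tau C,\qquad
F_i(M,J)=\sum_{B\in J}\bigl(\mu_B(M)-\mu_{\tau B}(M)\bigr).$$
The map $J\mapsto V_J$ is an order isomorphism onto the poset of antichains
$\mathcal S_i(\Qu)$ of \cite{KuS}, where $F_i(M,J)$ is denoted by
$F_i(M,V_J)$. Since
$$F_i(M,J\cup J')+F_i(M,J\cap J')=F_i(M,J)+F_i(M,J'),$$
the union $J_M$ of all ideals maximizing $F_i(M,\cdot)$ is again a maximizer.
Adding to $J_M$ a minimal element $C$ of its complement lowers $F_i$, so
$\mu_{\tau C}(M)>0$. Hence $M\cong N\oplus U_{J_M}$ for some $N$. Reineke's
crystal $B^h(\infty)$ is the set of isomorphism classes of modules with
$$\varepsilon_i(M)=\max_JF_i(M,J),\qquad \tilde f_iM=N\oplus V_{J_M},\qquad
\wt(M)=-\sum_j(\dim M_j)\alpha_j,$$
completed by \eqref{axioms}.

For a cospecial quiver there are dual notions. Let $\cP^\vee$ consist of the
indecomposables $B$ with $\Hom(S,B)\ne0$, again ordered by the existence of
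nonzero maps. Put
$$\varepsilon_i^*(M)=\max_J\sum_{B\in J}
\bigl(\mu_B(M)-\mu_{\tau^{-1}B}(M)\bigr),$$
where $J$ runs through the nonempty upward closed subsets of $\cP^\vee$. These
sums are the numbers $F_i^\vee(M,V)$ of \cite{KuS}. The vector space duality
$\mathcal D$ from $\Qu$-modules to $\Qu^*$-modules reverses maps and exchanges
$\tau^{-1}$ with $\tau$. Thus
\begin{equation}\label{dual}
\varepsilon_i^*(M)=\varepsilon_i(\mathcal DM),
\end{equation}
the right-hand side being formed for the special quiver $\Qu^*$. If $\Qu$ is
both special and cospecial, $B^h(\lambda)$ is the $\lambda$-restriction of
$B^h(\infty)$ to
$\{M:\varepsilon_i^*(M)\le\lambda(h_i)\text{ for all }i\in I\}$.

\subsection{}\label{middle}
Let $\Qu$ be special. The middle term of an extension of $S$ by $M$ is
determined by the set of maps $p_B$ that lift to it.

\begin{lem}[{cf.\ \cite[Corollary 4.4 and Proposition 4.5]{Re}}]
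Let $\xi$ be the class of an exact sequence
$0\to M\to M'\xrightarrow{q}S\to0$. Then $J=\{B\in\cP:\xi p_B=0\}$ is an
ideal, and there is a module $N$ with $M\cong N\oplus U_J$ and
$M'\cong N\oplus V_J$.
\end{lem}

\begin{proof}
Split off from the sequence a summand $0\to N=N\to0\to0$ with $\dim N$
maximal. This does not change $J$, so we may assume that no further summand of
this kind exists. Then, in every decomposition of $M'$ into indecomposables,
all components of $q$ are nonzero. The same holds for $M$ and $\xi$. After
rescaling we can therefore write
$$M'=\bigoplus_kB_k,\quad q=(p_{B_k})_k,\qquad
M=\bigoplus_l\tau C_l,\quad \xi=(\xi_{C_l})_l.$$
If $B_k\preceq B_{k'}$ with $k\ne k'$, then by Lemma~\ref{order} an elementary
automorphism of $M'$ makes the $k$-th component of $q$ zero. If
$C_l\preceq C_{l'}$ with $l\ne l'$, then by \eqref{pushout} an elementary
automorphism of $M$ makes the $l'$-th component of $\xi$ zero. Both are
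excluded, so $(B_k)$ and $(C_l)$ are antichains without repetitions.

Now $\xi p_B=0$ means that $p_B$ factors through $q$, which by
Lemma~\ref{order} means that $B\preceq B_k$ for some $k$. So $J$ is an ideal
and $M'=V_J$. By \eqref{product}, $B\notin J$ if and only if $C_l\preceq B$
for some $l$. So $M=U_J$.
\end{proof}

\section{The crystal isomorphism}\label{comparison}

\subsection{}
We can now state the result. Part (a) is the theorem of Schumann, and parts
(b) and (c) are the stability criterion and the isomorphism theorem of Kus and
Schumann.

\begin{thm}\label{main}
Let $\Qu$ be a Dynkin quiver and $\lambda$ a dominant integral weight.
\begin{itemize}
\item[(a)] If $\Qu$ is special, then $X_M\mapsto M$ is an isomorphism of
crystals $B^g(\infty)\to B^h(\infty)$.
\item[(b)] If $\Qu$ is cospecial, then
$\varepsilon_i^*(M)=\min_{T\in X_M}\dim K_i(T)$. Moreover,
$Y_M^\lambda\ne\emptyset$ if and only if $\varepsilon_i^*(M)\le\lambda(h_i)$
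for all $i\in I$.
\item[(c)] If $\Qu$ is special and cospecial, then $Y_M^\lambda\mapsto M$ is a
well-defined isomorphism of crystals $B^g(\lambda)\to B^h(\lambda)$, and the
following square commutes.
$$\begin{CD}
B^g(\infty)@>>>B^h(\infty)\\
@A{\mathfrak i}AA @AAA\\
B^g(\lambda)@>>>B^h(\lambda)
\end{CD}$$
\end{itemize}
\end{thm}

In Sections~\ref{pairing}--\ref{key} we prepare the proof. There $\Qu$ is
special, and a vertex $i$ and a module $M$ of dimension vector $v$ are fixed.

\subsection{}\label{pairing}
For $\theta\in\Ext^1(M,M)^*$ consider the pairing
$$b_\theta:\Hom(M,S)\times\Ext^1(S,M)\to\CC,\qquad
b_\theta(p,\xi)=\theta(\xi p).$$
An extension $T'$ of $M_\theta$ restricts to an exact sequence of
$\Qu$-modules, whose class we denote by $\xi(T')\in\Ext^1(S,M)$.

\begin{lem}
The left kernel of $b_\theta$ has dimension $\varepsilon_i(M_\theta)$. The
right kernel is the set of classes $\xi(T')$, where $T'$ runs through the
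extensions of $M_\theta$.
\end{lem}

\begin{proof}
We use the notation of \eqref{extension} for $T=M_\theta$. The map $\sigma^-$
is made up of the arrows of $\Qu$ ending at $i$, so
$\Hom(M,S)=\{p\in M_i^*:p\sigma^-=0\}$. Every $\xi\in\Ext^1(S,M)$ is
represented by a tuple $y^+$. Then $\xi p$ is represented by $z_h=y_hp$ for
$\out(h)=i$ and $z_h=0$ otherwise. Hence
$$b_\theta(p,\xi)=\sum_{h\in\Qu_1,\ \out(h)=i}\tr(y_h\,p\,x_{\bar h})
=p(\sigma^+(y^+)).$$
So the left kernel consists of the $p\in M_i^*$ that kill the images of both
$\sigma^+$ and $\sigma^-$, which is the first claim. The class of $y^+$ lies
in the right kernel if and only if $\sigma^+(y^+)$ lies in the image of
$\sigma^-$, that is, if and only if $y^+$ can be completed to a solution of
\eqref{extension}.
\end{proof}

\subsection{}\label{matrix}
Decompose $M$ into indecomposables. Each summand $B\in\cP$ contributes a basis
vector $p_B$ to $\Hom(M,S)$, which we regard as a row with label $B$. Each
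summand $\tau C$ with $C\in\cP\setminus\{P(i)\}$ contributes a basis vector
$\xi_C$ to $\Ext^1(S,M)$, which we regard as a column with label $C$. Declare
the position in a row labelled $B$ and a column labelled $C$ to be allowed if
$C\preceq B$.

\begin{lem}
\begin{itemize}
\item[(i)] The matrices $b_\theta$ are exactly the admissible matrices.
\item[(ii)] Keep these columns, and take $m_B$ rows with label $B$, for
arbitrary $m_B\ge0$. The least dimension of the left kernel of an admissible
matrix is then
$$\max_{J\text{ ideal}}\ \sum_{B\in J}\bigl(m_B-\mu_{\tau B}(M)\bigr).$$
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{product}, the product $\xi_Cp_B$ is nonzero exactly at the allowed
positions. The decomposition of $M$ splits $\Ext^1(M,M)$ into blocks indexed
by pairs of summands, and products at different positions lie in different
blocks. So the nonzero products are linearly independent, and $\theta$ can
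take arbitrary values on them. This proves (i).

For (ii) we use \eqref{hall}. Given a set $A$ of rows, let $J$ be the smallest
ideal containing their labels. As no column has label $P(i)$, the set
$\Gamma(A)$ consists of all columns with label in $J$. So $|A|-|\Gamma(A)|$ is
at most the sum attached to $J$. Conversely, given $J$, let $A$ consist of all
rows with label in $J$. Then the labels of $\Gamma(A)$ lie in $J$, so
$|A|-|\Gamma(A)|$ is at least this sum.
\end{proof}

\subsection{}\label{key}
Reineke's rules now follow from Lemma~\ref{matrix}, used once with the rows
of $M$ and once with an extra row.

\begin{prop}
We have $\varepsilon_i(X_M)=\varepsilon_i(M)$ and
$\tilde f_iX_M=X_{\tilde f_iM}$.
\end{prop}

\begin{proof}
Let $r$ be the largest rank of the $b_\theta$, and let $\Omega$ be the set of
all $M_\theta$ for which it is attained. This is a dense open subset of
$\Ext^1(M,M)^*$, so $G_v\Omega$ is dense in $X_M$. By Lemmas~\ref{pairing}
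and~\ref{matrix}, the function $\varepsilon_i$ has the constant value
$\max_JF_i(M,J)$ on $\Omega$. This proves the first claim and shows that
$\Omega\subseteq X_M^\circ$.

The extensions of points of $\Omega$ form a vector bundle $Z$ over $\Omega$,
so $Z$ is irreducible. We claim that all $T'$ in a dense open subset
$Z'\subseteq Z$ satisfy
\begin{equation}\label{claim}
\{B\in\cP:\xi(T')p_B=0\}=J_M.
\end{equation}
Fix $B\in\cP$. By \eqref{product}, $\xi p_B=0$ if and only if the coordinates
of $\xi$ vanish in all columns with label $C\preceq B$. Equivalently, $\xi$ is
killed by every admissible row with label $B$. Append one row with label $B$
to our matrices. In Lemma~\ref{matrix}(ii) this adds $1$ to the sums with
$B\in J$ and leaves the others unchanged. So the maximum grows by $1$ if
$B\in J_M$, and it stays the same otherwise. In other words, the enlarged
admissible matrices have largest rank $r$ if $B\in J_M$, and $r+1$ otherwise.

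Let $B\in J_M$ and $M_\theta\in\Omega$. Then every admissible row with label
$B$ lies in the row space of $b_\theta$, and so kills its right kernel. By
Lemma~\ref{pairing}, $\xi(T')p_B=0$ for all $T'\in Z$.

Let $B\notin J_M$, and choose an enlarged admissible matrix of rank $r+1$. Its
old rows form a matrix $b_\theta$ with $M_\theta\in\Omega$, and the new row
does not kill the right kernel of $b_\theta$. By Lemma~\ref{pairing}, the open
condition $\xi(T')p_B\ne0$ holds at some point of $Z$. Intersecting these
finitely many nonempty open sets proves \eqref{claim}.

By \eqref{claim} and Lemma~\ref{middle}, every point of $Z'$ restricts to the
$\Qu$-module $\tilde f_iM$, up to isomorphism. Thus
$G_{v+e_i}Z'\subseteq X_{\tilde f_iM}$. By Lemma~\ref{operators},
$G_{v+e_i}Z'$ is dense in $\tilde f_iX_M$. Hence
$\tilde f_iX_M\subseteq X_{\tilde f_iM}$, and equality holds because both are
irreducible components.
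\end{proof}

\begin{ex}
Let $\Qu$ be $1\leftarrow2\rightarrow3$ and $i=2$, and denote indecomposables
by their dimension vectors. The poset $\cP$ has least element $111$, greatest
element $010$, and two incomparable elements $110$ and $011$ between them. We
have $\tau(110)=001$, $\tau(011)=100$ and $\tau(010)=111$. For
$M=111\oplus110\oplus001$ the rows have labels $111,110$, the columns have
labels $110,010$, and
$$b_\theta=\begin{pmatrix}0&0\\ \ast&0\end{pmatrix}.$$
So $\varepsilon_2(X_M)=1$. Only a row with label $010$ can raise the generic
rank, so $J_M=\{111,110,011\}$. Thus $\tilde f_2$ replaces the summand $111$
by $110\oplus011$.
\end{ex}

\subsection{}
It remains to collect the consequences.

\begin{proof}[Proof of Theorem~\ref{main}]
(a) The bijection $X_M\mapsto M$ preserves weights. By Proposition~\ref{key}
it preserves $\varepsilon_i$ and commutes with $\tilde f_i$. By
\eqref{axioms} it also preserves $\varphi_i$ and commutes with $\tilde e_i$.

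(b) Transposing all maps identifies Lusztig's variety for $\Qu$ with that for
$\Qu^*$, since the relations \eqref{relation} only change sign. It takes $X_M$
to $X_{\mathcal DM}$ and the function $\dim K_i$ to $\varepsilon_i$.
Proposition~\ref{key} for the special quiver $\Qu^*$ and \eqref{dual} give
$$\min_{T\in X_M}\dim K_i(T)=\varepsilon_i(X_{\mathcal DM})
=\varepsilon_i(\mathcal DM)=\varepsilon_i^*(M).$$
Each of these minima is attained on a dense open subset of $X_M$, so one point
attains them for all $i$ at once. A point $T$ belongs to a stable pair if and
only if $\dim K_i(T)\le\lambda(h_i)$ for all $i$. The criterion follows.

(c) By (b), the isomorphism of (a) takes $\{X_M:Y_M^\lambda\ne\emptyset\}$
onto the underlying set of $B^h(\lambda)$. It therefore induces an isomorphism
between the $\lambda$-restrictions to these two sets, which are $B^g(\lambda)$
and $B^h(\lambda)$ by Sections~\ref{saito} and~\ref{reineke}. This isomorphism
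sends $Y_M^\lambda$ to $M$, so the square commutes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} I.~Assem, D.~Simson and A.~Skowro\'nski,
\emph{Elements of the representation theory of associative algebras, Vol.~1},
Cambridge University Press, 2006.

\bibitem{BK} P.~Baumann and J.~Kamnitzer,
\emph{Preprojective algebras and MV polytopes},
Represent. Theory \textbf{16} (2012), 152--188.

\bibitem{Ed} J.~Edmonds,
\emph{Systems of distinct representatives and linear algebra},
J. Res. Nat. Bur. Standards \textbf{71B} (1967), 241--245.

\bibitem{HR} D.~Happel and C.~M.~Ringel,
\emph{Tilted algebras},
Trans. Amer. Math. Soc. \textbf{274} (1982), 399--443.

\bibitem{KS} M.~Kashiwara and Y.~Saito,
\emph{Geometric construction of crystal bases},
Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem{KuS} D.~Kus and B.~Schumann,
\emph{Nakajima quiver varieties, affine crystals and combinatorics of
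Auslander-Reiten quivers}, arXiv:1910.07411.

\bibitem{LM} E.~Lapid and A.~M\'inguez,
\emph{Conjectures and results about parabolic induction of representations of
$GL_n(F)$}, Invent. Math. \textbf{222} (2020), 695--747.

\bibitem{Lu} G.~Lusztig,
\emph{Quivers, perverse sheaves, and quantized enveloping algebras},
J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem{Ore} O.~Ore,
\emph{Graphs and matching theorems},
Duke Math. J. \textbf{22} (1955), 625--639.

\bibitem{Re} M.~Reineke,
\emph{On the coloured graph structure of Lusztig's canonical basis},
Math. Ann. \textbf{307} (1997), 705--723.

\bibitem{Ri} C.~M.~Ringel,
\emph{The preprojective algebra of a quiver},
in: Algebras and modules II, CMS Conf. Proc. \textbf{24} (1998), 467--480.

\bibitem{Sai} Y.~Saito,
\emph{Crystal bases and quiver varieties},
Math. Ann. \textbf{324} (2002), 675--688.

\bibitem{Sch} B.~Schumann,
\emph{Homological description of crystal structures on Lusztig's quiver
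varieties}, Int. Math. Res. Not. IMRN (2017); arXiv:1504.04304.

\end{thebibliography}
\end{document}
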